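# One cut at a time: a short proof of the non-commutative sewing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the multiplicative sewing lemma of Feyel, de La Pradelle and Mokobodzki. We fix one sequence of points, by always bisecting a longest gap, and cut every interval at these points one at a time. A single inequality, for the cost of one more cut, gives the boundedness of the products, their convergence, the error estimate and the multiplicativity of the limit. The proof needs neither the "strong" control hypothesis nor the continuity assumed in the original theorem.

## 1. The theorem

Let $\mathcal M$ be a monoid with unit $I$, complete for a distance $d$. Suppose that a $\kappa$-Lipschitz function $|\cdot|:\mathcal M\to[0,\infty)$, with $|I|=1$, satisfies

$$d(xz,yz)\le |z|\,d(x,y),\qquad d(zx,zy)\le |z|\,d(x,y). \tag{1}$$

Let $0<T\le\infty$ and $\theta\ge2$. Let $V$ be nondecreasing on $[0,T)$, with $V(0)=0$ and

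$$\overline V(t):=\sum_{n\ge0}\theta^nV(2^{-n}t)<\infty\qquad(0\le t<T). \tag{2}$$

In the language of [FPM], $V$ is a *control function* if (2) holds with $\theta=2$, and a *strong* control function if it holds with some $\theta>2$.

An $\mathcal M$-valued function $\mu(a,b)$, defined for $a\le b$ in an interval, is *almost multiplicative* if

$$\mu(a,a)=I,\qquad d\big(\mu(a,b),\,\mu(a,c)\mu(c,b)\big)\le V(b-a)\qquad(a\le c\le b). \tag{3}$$

A function $u$ is *multiplicative* if $u(a,b)=u(a,c)u(c,b)$ whenever $a\le c\le b$. We look for a multiplicative $u$ with

$$d\big(\mu(a,b),u(a,b)\big)\le C\,\overline V(b-a). \tag{4}$$

**Theorem A** ([FPM, Theorem 10]). *Let $\theta>2$, and let $\mu$ be continuous and almost multiplicative on $[0,T)$. There is a unique multiplicative $u$ on $[0,T)$ that satisfies (4) on every $[0,S]$ with $S<T$, for some constant $C=C_S$.*

The constant is written "Cst" in [FPM], where the proof gives locally uniform bounds. Section 5 shows that its dependence on $S$ cannot be removed in general.

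We prove the following stronger statement.

**Theorem B.** *Let $\theta\ge2$. Let $\mu$ be almost multiplicative on a bounded interval $J\subset[0,T)$ of positive length, and suppose that $m:=\sup|\mu|<\infty$. There is a unique multiplicative $u$ on $J$ that satisfies (4) for some constant $C$.*

Theorem A follows by taking $J=[0,S]$. The continuous function $|\mu|$ is bounded there, and by uniqueness the functions obtained for different $S$ agree.

## 2. Known proofs, and what is new

The additive sewing lemma is due to Gubinelli [Gu] and to Feyel and de La Pradelle [FP], following Young [Y] and Lyons [L]. There are three main approaches to the multiplicative one.

**Midpoint refinement** [FPM]. Each interval $[a,b]$ is subdivided by its own dyadic grid. A coupled recursion for the sizes and the increments of the products gives convergence, using $\theta>2$. The limit is at first multiplicative only at midpoints. One then proves uniqueness among such functions, compares the limit with its products over equal subdivisions to reach rational cuts, and uses continuity to reach all cuts.

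**Point deletion.** This is the argument of Young and Lyons. Multiplicative versions appear in [GHN, Theorem 3.4], [HV, Appendix A], [CM, Theorem 3.6] and, in 2026, [T]. It is the simplest earlier method that I know. One compares the product over an arbitrary partition with $\mu(a,b)$ by deleting points chosen by the pigeonhole principle. A second estimate compares a partition with a refinement, block by block. Common refinements then give the Cauchy property. These versions treat power-type moduli and *assume* a bound on the products over all partitions. For Theorem A, that bound has to be proved as well.

**Davie's induction** [D]. Brault and Lejay [BL1, §6.2] deduce a multiplicative sewing lemma from their theory of almost flows. They first prove a uniform estimate over all partitions, and then obtain convergence from a uniform Lipschitz condition. Their remainder $\varpi$ must satisfy $2\varpi(t/2)\le\varkappa\varpi(t)$ with $\varkappa<1$, which plays the role of $\theta>2$.

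**What is new** is an organisation of the proof in which convergence and multiplicativity are the same estimate. For our approximants $u_k$, the distance from $u_k$ to $u_{k+1}$ *is* the failure of $u_k$ to be multiplicative at one point $t_k$. So only one inequality, $(\star)$ below, is needed for existence.

| | Midpoint refinement | Point deletion | This paper |
|---|---|---|---|
| Approximants | one grid for each $[a,b]$ | all partitions | one sequence of points |
| Bound on products | coupled recursion | assumed | one induction with $(\star)$ |
| Convergence | same recursion, with $\theta>2$ | deletion estimate, refinement estimate, common refinements | $(\star)$ with $c=t_k$ |
| Multiplicativity | midpoint uniqueness, rational cuts, continuity | from convergence over all partitions | $(\star)$ with $c$ fixed |

The deletion proof, once completed to give Theorem A, has a counterpart of each of our five steps. It also has a second layer, the comparison of arbitrary partitions through refinements, which disappears here.

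As by-products, Theorem B allows $\theta=2$ and discontinuous $\mu$. For instance, it covers $V(t)=t/\log^2(1/t)$ near $0$, which is not a strong control function.

Several ingredients are classical. Estimating the effect of a single partition point is Young's idea. Always bisecting a longest gap is a form of the farthest-point rule [Go], and it simply lists the dyadic points level by level. Dyadic decompositions designed to make additivity or Chen's identity easy appear in [FH, §4.2] and, for groups and crossed modules, in [CDET, §6]. Uniqueness is proved by the usual telescoping argument; compare [BL2, §3]. No result from these works is used below. Several of them treat other settings, such as nonlinear flows and superadditive controls, which we do not address.

## 3. Proof of Theorem B

Since $\theta^n\overline V(2^{-n}t)$ is a tail of the series (2),

$$2^n\,\overline V(2^{-n}t)\to0\qquad(n\to\infty). \tag{5}$$

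In particular, $V(t)\le\overline V(t)\to0$ as $t\to0$.

Let $\|z\|$ be the least common Lipschitz constant of the maps $x\mapsto zx$ and $x\mapsto xz$. Then

$$\|z\|\le|z|,\qquad \|xy\|\le\|x\|\,\|y\|,\qquad d(xpy,xqy)\le\|x\|\,\|y\|\,d(p,q). \tag{6}$$

Throughout, $a\le b$ lie in $J$ and $\ell=b-a$.

**Step 1: the points.** For $k=1,2,\dots$, the points $t_1,\dots,t_{k-1}$ cut $J$ into $k$ gaps. Choose a longest gap, and let $h_k$ be its length and $t_k$ its midpoint.

The point $t_k$ is at distance at least $h_k/2$ from all earlier points. So for each $r>0$, the points $t_k$ with $h_k>r$ are more than $r/2$ apart. This shows that $h_k\to0$. It also shows that $(a,b)$ contains at most $2^{n+2}$ points $t_k$ with $2^{-n-1}\ell<\min(h_k,\ell)\le2^{-n}\ell$. Summing over $n\ge0$ gives

$$\sum_{k:\ t_k\in(a,b)}V\big(\min(h_k,\ell)\big)\le\sum_{n\ge0}2^{n+2}V(2^{-n}\ell)\le4\overline V(\ell). \tag{7}$$

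**Step 2: one more cut.** Put
$$u_k(a,b)=\mu(a,s_1)\,\mu(s_1,s_2)\cdots\mu(s_p,b),$$
where $s_1<\dots<s_p$ are those of $t_1,\dots,t_{k-1}$ that lie in $(a,b)$. Thus $u_1=\mu$ and $u_k(a,a)=I$.

For $c\in[a,b]$, the element $u_k(a,c)u_k(c,b)$ is the same product with a cut added at $c$. Either nothing changes, or a single factor $\mu(x,y)$, with $y-x\le\min(h_k,\ell)$, is replaced by $\mu(x,c)\mu(c,y)$. This factor stands between $u_k(a,x)$ and $u_k(y,b)$. Hence, if $\|u_k\|\le L$ on all subintervals of $[a,b]$, then (3) and (6) give

$$d\big(u_k(a,b),\,u_k(a,c)u_k(c,b)\big)\le L^2\,V\big(\min(h_k,\ell)\big). \tag{$\star$}$$

Now $u_{k+1}(a,b)$ equals $u_k(a,t_k)u_k(t_k,b)$ if $t_k\in(a,b)$, and equals $u_k(a,b)$ otherwise. So if the bound $L$ holds for all $k\le n$, then $(\star)$ and (7) give

$$d\big(\mu(a,b),u_{n+1}(a,b)\big)\le\sum_{k=1}^n d\big(u_k(a,b),u_{k+1}(a,b)\big)\le4L^2\,\overline V(\ell). \tag{8}$$

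**Step 3: the bound.** Put $K=m+1$, and choose $\tau>0$ with $4\kappa K^2\overline V(\tau)\le1$. Then $\|u_k\|\le K$ on all intervals of length at most $\tau$, for every $k$. This is clear for $k=1$. If it holds for all $k\le n$, then on such an interval (8) gives

$$\|u_{n+1}\|\le|u_{n+1}|\le|\mu|+\kappa\,d(\mu,u_{n+1})\le m+4\kappa K^2\overline V(\tau)\le K.$$

Choose $N$ with $h_N\le\tau$, and let $[a,b]$ be arbitrary. If $k\ge N$, cutting at $t_1,\dots,t_{N-1}$ writes $u_k(a,b)$ as a product of at most $N$ values of $u_k$ on intervals of length at most $\tau$. If $k<N$, then $u_k(a,b)$ is a product of at most $N$ values of $\mu$. In both cases $\|u_k(a,b)\|\le K^N$. So $(\star)$ and (8) always hold with $L=K^N$.

**Step 4: the limit.** By (8), the sequence $u_k(a,b)$ is Cauchy, and its limit $u(a,b)$ satisfies (4) with $C=4K^{2N}$. Multiplication is continuous, because
$$d(x'y',xy)\le|x'|\,d(y',y)+|y|\,d(x',x).$$
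Letting $k\to\infty$ in $(\star)$ with $c$ fixed therefore gives $u(a,b)=u(a,c)u(c,b)$.

**Step 5: uniqueness.** Let $u$ and $v$ be multiplicative and satisfy (4) with a common constant $C$. Both equal $I$ on the diagonal. On subintervals of $[a,b]$ we have $|u|,|v|\le B:=m+\kappa C\overline V(\ell)$.

Put $\varphi(c)=u(a,c)v(c,b)$. For $a\le x\le y\le b$,
$$\varphi(x)=u(a,x)\,v(x,y)\,v(y,b),\qquad \varphi(y)=u(a,x)\,u(x,y)\,v(y,b).$$
By (4) and (6), $d(\varphi(x),\varphi(y))\le2CB^2\,\overline V(y-x)$. Going from $a$ to $b$ in $2^n$ equal steps gives
$$d\big(v(a,b),u(a,b)\big)=d\big(\varphi(a),\varphi(b)\big)\le2CB^2\,2^n\overline V(2^{-n}\ell).$$
The right side tends to $0$ by (5). $\blacksquare$

Theorems A and B are now proved. The remaining sections are not needed for them.

## 4. Complements

The original proof also shows that $u$ is continuous and is a limit of dyadic products, and the applications in [FPM] use the second fact. Both are quickly recovered.

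**Continuity.** *If $\mu$ is continuous, so is $u$.*

We may take $J$ compact. We have $u_{k+1}(a,b)=u_k(a,c)u_k(c,b)$, where $c$ is the point of $[a,b]$ nearest to $t_k$. So every $u_k$ is continuous, by induction. By $(\star)$, $d(u_k,u_{k+1})\le K^{2N}V(h_k)$ everywhere, and $\sum_kV(h_k)<\infty$ by (7) applied to $J$. The convergence is therefore uniform. $\blacksquare$

**Riemann products.** *In Theorem B, the product of $\mu$ over a partition $a=s_0<\dots<s_p=b$ tends to $u(a,b)$ as the mesh tends to $0$.*

Put $P_0=I$ and $P_j=P_{j-1}\,\mu(s_{j-1},s_j)$. Let $B$ be as in Step 5, and set
$$A=\max_j|P_j|,\qquad\varepsilon=C\sum_{i=1}^p\overline V(s_i-s_{i-1}).$$
By (5) and monotonicity, $\overline V(t)=o(t)$, so $\varepsilon\to0$ with the mesh.

Apply (4) and (6) to consecutive terms of the chain $P_i\,u(s_i,s_j)$, $0\le i\le j$. This gives $d(u(a,s_j),P_j)\le AB\varepsilon$ for every $j$, and hence $A\le B+\kappa AB\varepsilon$. Once $\kappa B\varepsilon\le1/2$, we get $A\le2B$ and
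$$d(u(a,b),P_p)\le2B^2\varepsilon.\qquad\blacksquare$$

This argument applies to any multiplicative $u$ satisfying (4). A reader who wants Riemann products can therefore use it *in place of* Step 5.

**The additive case.** Let $\mathcal M$ be a Banach space under addition, with $|\cdot|\equiv1$. Then $L=1$ works, Step 3 is unnecessary, and (4) holds with $C=4$. This proves the additive sewing lemma for discontinuous $\mu$, for which the appendix of [FPM] uses an ultrafilter and the bidual.

## 5. The constant in Theorem A must be local

If $T<\infty$ and $|\mu|$ is bounded, Theorem B with $J=[0,T)$ gives a single constant on all of $[0,T)$. The following example shows that this can fail when $|\mu|$ is unbounded, even for finite $T$.

Take $T=3$ and $\mathcal M=\ell^\infty$, with the termwise product and with $|\cdot|$ the supremum norm. Let $s=s(a,b)$ be the length of $[a,b]\cap[0,1]$. For $n\ge1$, put $F_n(s)=\min(s/n,1/n^2)$. Choose a continuous function $g_n:[0,3)\to[0,2\log n]$ that vanishes on $[0,3-1/n]$ and equals $2\log n$ at $b_n=3-1/(2n)$. Define $\mu$ and $u$ by their coordinates:
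$$\mu^{(n)}(a,b)=e^{g_n(b)-g_n(a)+F_n(s)},\qquad u^{(n)}(a,b)=e^{g_n(b)-g_n(a)+s/n}.$$

On each $[0,S]$ with $S<3$, only finitely many $g_n$ are nonzero. The functions $F_n$ are $1$-Lipschitz and satisfy $0\le s/n-F_n(s)\le s^2$. So $\mu$ is continuous, $u$ is multiplicative, and $d(\mu(a,b),u(a,b))\le C_S(b-a)^2$ on $[0,S]$.

We check (3). The $n$-th coordinate of $\mu(a,b)-\mu(a,c)\mu(c,b)$ vanishes if $s\le1/n$. If $s>1/n$, its absolute value is at most $e^2e^{g_n(b)}n^{-2}$, and there are two cases.

- If $b\le2$, then $e^{g_n(b)}n^{-2}=n^{-2}<s^2\le(b-a)^2$.
- If $b>2$, then $a<1$ because $s>0$, so $e^{g_n(b)}n^{-2}\le1<(b-a)^2$.

Thus (3) holds with $V(t)=e^2t^2$. This is a strong control function with $\theta=3$, and $\overline V(t)=4e^2t^2$ is bounded on $[0,3)$. By uniqueness, $u$ is the function given by Theorem A. However,
$$d\big(\mu(0,b_n),u(0,b_n)\big)\ge n^2\big(e^{1/n}-e^{1/n^2}\big)\ge n-1.$$
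So no multiplicative function satisfies (4) with one constant on all of $[0,3)$.
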